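\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\rk}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf (\theequation) #1.}}
\newenvironment{st}[1]{\rk{#1}\itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\fp}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}

\noindent{\LARGE\bf How far can secant varieties be flipped?}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

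This paper measures how much room there is for a sequence of secant flips.

The model for such a sequence is in Thaddeus's paper on complete collineations \cite{thad-cc}. Begin with a projective space of matrices and blow up the Segre variety. The proper transforms of its secant varieties can then be blown up and down, one after another, until none are left. The same thing happens for a curve of large degree \cite{thad-pair}, except that about $g/2$ secant varieties are left over at the end. Thaddeus asked how widespread this behavior is \cite[\S4]{thad-cc}. Later work has constructed the first flips for more general varieties \cite{verm1,verm2}, and longer sequences for special surfaces \cite{ab,martinez}.

We approach the question from the far end. For $X\subset\Pj^N$, any projective sequence of flips takes place inside the effective cone of the blow-up of $\Pj^N$ along $X$. That cone is described by one number $\tau(X)$, and the $k$th secant variety can be flipped only if $k\le\tau(X)$. If $X$ has dimension $n$, then at least $N/(n+1)-1$ of its secant varieties are proper subvarieties. The two examples above suggest that $\tau(X)$ should be about this large.

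That turns out to be misleading. For embeddings by high powers of an ample line bundle, we show that $\tau(X)/N$ tends to $1/2$ for curves and to $1/4$ for surfaces, and that in high dimension
$$\tau(X)\sim\frac{N}{n\log n}.$$
The formula holds for every variety and every polarization. So at most three quarters of the secant varieties of a surface can be flipped, and in high dimension at most a fraction about $1/\log n$.

Both halves of the formula say something. The upper bound implies that the blow-up is not of Fano type; indeed its anticanonical class is not pseudoeffective. The lower bound shows that the cone is nevertheless far larger than its determinantal part. Mapping $X$ to a Segre variety, and so pulling back the geometry of complete collineations, gives only $\tau(X)\gtrsim N/2^n$. This is the right answer for $n=1,2$, and it is exponentially wrong for large $n$.

We construct no new flips, and we do not determine $\lim\tau(X)/N$ in any fixed dimension $n\ge3$.

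\rk{Outline of the paper}
Section \ref{review} reviews secant flips and defines $\tau$. Section \ref{results} states the main theorem, its consequences, and a bound valid for arbitrary embeddings. Section \ref{lower} proves the lower bounds. Section \ref{low} treats curves and surfaces, using rational normal curves.

Sections \ref{degen} through \ref{walk} prove the upper bound in high dimension, which is the heart of the paper. Section \ref{degen} degenerates $X$ three times and reduces the bound to a problem about a unit vector in $\ell^2(\Z^n)$. Sections \ref{select} and \ref{walk} solve that problem with a random walk. The walk takes about $n$ steps, and at each step it picks one of nearly $n$ options, which gains a factor $\log n$. Section \ref{moment} is an appendix on moment maps and bounded sections; nothing else depends on it.

\rk{Conventions}
We work over $\C$. Varieties are irreducible and projective, and $\Pj V$ is the space of lines in $V$. The variety $\Sec_kX$ is the closure of the union of the spans of $k$ points of $X$. A {\em form} is a nonzero homogeneous polynomial of positive degree. Logarithms are natural unless marked otherwise, and $\log_2^+=\max(\log_2,0)$.

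\rk{Sources}
The result for curves is due to Thaddeus \cite{thad-pair}, and is re-proved here only because the proof is needed for surfaces. The flips of the Veronese surface were studied by Martinez \cite{martinez}. The Hilbert series estimate of \S\ref{lower} is of Golod--Shafarevich type, and is close to those of Fr\"oberg \cite{froberg} and Anick \cite{anick}. Toric degenerations have been applied to secant varieties by Sturmfels--Sullivant \cite{ss} and Draisma \cite{draisma}. The set system of \S\ref{select} is that of Nisan--Wigderson \cite{nw}.

\section{Review of secant flips}\label{review}

\rk{The threshold}
Let $X\subset\Pj V=\Pj^N$ be a nondegenerate variety of dimension $n$, with affine cone $\hat X$. For a form $f$ on $V$ and a vector $p\in V$, let $\deg_pf$ be the largest $e$ such that $\partial_p^ef\ne0$. This is the degree of $f$ on a general affine line in the direction $p$. If $p\neq0$, it equals $\deg f$ minus the multiplicity of $f$ at $[p]$. For any subset $Z\subset V$ put $\deg_Zf=\max_{z\in Z}\deg_zf$, and write $\deg_X$ for $\deg_{\hat X}$. Since $\hat X$ spans $V$, we have $\deg_Xf\ge1$. Define
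$$\tau(X)=\sup_f\frac{\deg f}{\deg_Xf},\qquad \rho(p)=\sup_f\frac{\deg_pf}{\deg_Xf}.$$

\begin{st}{Lemma}\label{rho}
\begin{enumerate}
\item For each $t$, the set $\{\rho\le t\}$ is a Zariski closed cone.
\item It contains the cone over $\Sec_kX$ if $k\le t$.
\item For $p\ne0$, $\rho(p)$ is the supremum of $\deg f/\deg_Xf$ over the forms with $f(p)\ne0$. In particular, $\tau(X)=\sup_p\rho(p)$.
\end{enumerate}
\end{st}

\pf The condition $\partial_p^ef=0$ is closed in $p$, which gives (a). Part (b) follows from (a) and the inequality $\deg_{p+q}f\le\deg_pf+\deg_qf$. If $f(p)\ne0$, then $\deg_pf=\deg f$. Conversely, if $\deg_pf=e>0$, then some partial derivative $g$ of $f$ has degree $e$ and is nonzero at $p$, and $\deg_Xg\le\deg_Xf$. This gives (c). \fp

\rk{The blow-up}
Suppose that $X$ is smooth of codimension at least $2$. Let $M$ be the blow-up of $\Pj V$ along $X$, with hyperplane class $H$ and exceptional divisor $E$, and put
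$$L_t=tH-(t-1)E.$$
The sections of $jL_{D/j}=DH-(D-j)E$ are the forms of degree $D$ with $\deg_Xf\le j$. So {\em the pseudoeffective cone of $M$ is spanned by $E$ and $L_{\tau(X)}$}. Away from $E$, the stable base locus of $L_t$, for rational $t\ge 1$, lies between $\{\rho<t\}$ and $\{\rho\le t\}$. Equivalently, the Waldschmidt constant of $X$, which is the infimum of the ratio of the degree of a hypersurface to its multiplicity along $X$, equals $\tau/(\tau-1)$.

\rk{Flips}
In the examples of \cite{thad-pair,thad-cc}, the steps preceding the flip of $\Sec_kX$ perform the standard Cremona transformation on a general secant $(k-1)$-plane. The flipping contraction then collapses the resulting projective space to a point. A general line in that space comes from a rational normal curve through the $k$ points of $X$, whose proper transform $C\subset M$ satisfies
$$H\cdot C=k-1,\qquad E\cdot C=k.$$
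We retain only this much. For $k\ge2$, say that {\em $\Sec_kX$ can be flipped} if there are a curve $C\subset M$ with these intersection numbers, a birational map from $M$ to a normal projective variety $Y$ which is an isomorphism in codimension one and near $C$, and a nonconstant morphism from $Y$ to a projective space which contracts $C$. This is much weaker than the existence of a smooth flip.

\begin{st}{Lemma}\label{flip}
If $\Sec_kX$ can be flipped, then $k\le\tau(X)$.
\end{st}

\pf Pull back a general hyperplane to $Y$ and transform it to $M$. The result is a nonzero effective divisor of degree zero on $C$. Its class is therefore a positive multiple of $L_k$. \fp

\section{The length of the sequence}\label{results}

Let $A$ be an ample line bundle on a variety $X$ of dimension $n$. For large $d$, write $X_d\subset\Pj^N$ for the embedding by the complete linear system of $A^d$. Thus $V=H^0(A^d)^*$, and $N$ depends on $d$.

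\begin{st}{Main Theorem}\label{main}
\begin{enumerate}
\item If $X$ is a smooth curve, then $\tau(X_d)=N/2+O(1)$.
\item If $X$ is a smooth surface, then $\tau(X_d)=N/4+O(\sqrt N)$.
\item For every $\eps>0$ there exists $n_0$ such that, for every $X$ of dimension $n\ge n_0$, every $A$, and all sufficiently large $d$,
$$(1-\eps)\,\frac{N}{n\log n}\ \le\ \tau(X_d)\ \le\ (1+\eps)\,\frac{N}{n\log n}.$$
\end{enumerate}
\end{st}

Part (c) appears to be new even for the Veronese embeddings of $\Pj^n$.

\begin{st}{Corollary}
Let $X$ be smooth and let $d\to\infty$.
\begin{enumerate}
\item If $X$ is a surface, the proportion of the proper secant varieties of $X_d$ which can be flipped is at most $3/4+o(1)$.
\item For $\eps>0$ and $n$ large in terms of $\eps$, this proportion is eventually at most $(1+\eps)/\log n$.
\item For $n$ large, the class $-K_M$ is eventually not pseudoeffective.
\end{enumerate}
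\end{st}

\pf Since $\dim\Sec_kX\le k(n+1)-1$, parts (a) and (b) follow from Lemma \ref{flip}. For (c), note that $-K_M=(n+2)L_t$ with $t=(N+1)/(n+2)$. \fp

The lower bound has a version with no positivity hypothesis. It also bounds the dimension of every stable base locus on $M$.

\begin{st}{Theorem}\label{any}
Let $X\subset\Pj^N$ be any nondegenerate variety, of dimension $n$ and degree $\delta$. If $\rho\le t$ on an irreducible cone in $V$ of dimension $e\geq 1$, then
$$e\le5t\,\bigl(n+8+\log_2^+(\delta/e)\bigr).$$
In particular, this holds with $e=N+1$ and $t=\tau(X)$.
\end{st}

\rk{Remarks}
(1) For $X_d$ the ratio $\delta/N$ tends to $n!$. So the Main Theorem shows that Theorem \ref{any} is sharp up to an absolute constant, and that its logarithmic term cannot be dropped.

(2) For the Segre variety of $a\times a\times a$ tensors, $n<3a$ and $\delta\le3^n$, while $\Sec_{a^2}X=\Pj^N$. So $\tau$ has order exactly $a^2$. The minors of a matrix of linear forms can certify only $\tau\ge O(a)$, by the barrier of Efremenko--Garg--Oliveira--Wigderson \cite{egow}. Here too, almost all of the effective cone is invisible to determinants.

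\section{Lower bounds}\label{lower}

The first bound is the one supplied by collineations.

\begin{st}{Proposition}\label{det}
We have $\tau(X_d)\ge N/2^n+O(d^{n-1})$.
\end{st}

\pf Let $h$ be the smaller of $h^0(A^{\lfloor d/2\rfloor})$ and $h^0(A^{\lceil d/2\rceil})$. Choose $h$ independent sections $s_a$ of the first bundle and $s'_b$ of the second. For $p\in V$ let $f(p)=\det\bigl(p(s_as'_b)\bigr)$. The matrix has rank at most $1$ on $\hat X$, so $\deg_Xf\le1$. It is invertible at a sum of $h$ general points of $\hat X$, so $f$ is a form of degree $h$. \fp

The second is a count. It is efficient because $\deg_Xf$ is held fixed while $\deg f$ grows with $N$.

\begin{st}{Lemma}\label{count}
Let $Z$ span a vector space $V$ of dimension $v$. Suppose that the powers $z^J$, for $z\in Z$, span a subspace of $\Sym^JV$ of dimension at most $r$. Then there is a nonzero homogeneous polynomial $f$ with $\deg_Zf<J$ whose degree $D$ satisfies
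$$D\log\frac ab\ \ge\ v\log\frac{1-b}{1-a}+r\log(1-a^J)$$
for all real numbers $0<b<a<1$.
\end{st}

\pf Let $B$ be the quotient of $\Sym V$ by the ideal generated by the $z^J$. It is finite-dimensional, since $Z$ spans. Let $D$ be its top degree. A nonzero element of $B_D^*\subset\Sym^DV^*$ is a polynomial killed by every $\partial_z^J$.

Write $P$ for the Hilbert series. If $R$ is a graded quotient of $\Sym V$ and $g\in R_J$, then
$$P_{R/g}(a)=P_R(a)-a^JP_{R/\operatorname{ann}g}(a)\ge(1-a^J)P_R(a).$$
Applying this at most $r$ times gives the first inequality in
$$(1-a^J)^r(1-a)^{-v}\ \le\ P_B(a)\ \le\ (a/b)^DP_B(b)\ \le\ (a/b)^D(1-b)^{-v}.$$
Now take logarithms. \fp

\rk{Proof of the lower bound in (\ref{main}c)}
Fix $0<\eps<1/10$, and put
$$J=\lceil n(\log n)^2\rceil,\qquad\la=n\log J+2\log(1/\eps),\qquad a=e^{-\la/J},\qquad b=a^{1+\eps}.$$
As $n\to\infty$ we have $\la\sim n\log n$ and $a\to1$, so $(1-b)/(1-a)\to1+\eps$. Hence the logarithm of this ratio is at least $\eps-\eps^2$ once $n$ is large in terms of $\eps$.

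Apply Lemma \ref{count} to $Z=\hat X_d$, with $v=N+1$. We may take $r=h^0(A^{dJ})$, which is at most $\frac32J^nv$ for large $d$. Since $a^J=\eps^2J^{-n}$, it follows that $r\log(1-a^J)\ge-2\eps^2v$. The lemma gives $D\eps\la/J\ge(\eps-3\eps^2)v$. Therefore
$$\tau(X_d)\ge D/J\ge(1-3\eps)\,v/\la .$$
As $\eps$ is arbitrary, this is the bound required. \fp

\rk{Proof of Theorem \ref{any}}
Choose a linear map $\pi:V\to\C^e$ which is dominant on the given cone, and let $Z=\pi(\hat X)$. The span of the $z^J$ has dimension at most the value at $J$ of the Hilbert function of $X$. By Chardin's bound \cite{chardin}, this is at most $\delta\binom{J+n}{n}\le\delta\,2^{J+n}$. Take
$$J=n+8+\lceil\log_2^+(\delta/e)\rceil,\qquad r=\delta\,2^{J+n},\qquad a=1/4,\qquad b=1/8.$$
Then $ra^J\le e/256$, so Lemma \ref{count} gives $D\log2\ge e(\log\frac76-\frac1{128})$. Hence $D\ge e/5$. The form $f\circ\pi$ does not vanish identically on the cone, and $\deg_X(f\circ\pi)\le J-1$. By Lemma \ref{rho}(c), $t\ge e/(5(J-1))$. \fp

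\section{Curves and surfaces}\label{low}

The upper bounds in low dimension come from rational normal curves through $e$ points in $\Pj^{e-2}$. These are the curves in Kapranov's model of $\overline M_{0,e}$ \cite{kap}, which was the starting point of \cite{thad-cc}.

\begin{st}{Lemma}\label{circuit}
If $v_1,\dots,v_e\in\hat X$ and $\sum v_i=0$, then $\rho\le e/2$ on their span.
\end{st}

\pf By Lemma \ref{rho}(a) it suffices to treat $p=\sum a_iv_i\ne0$ with the $a_i$ distinct and nonzero. Put $c(z)=\sum v_i/(z+a_i^{-1})$, so that $c(0)=p$. If $f(p)\ne0$, then $f(c(z))$ is a nonzero rational function. It has at most $e$ poles, each of order at most $\deg_Xf$. Since $c(z)=O(z^{-2})$ at infinity, it vanishes there to order at least $2\deg f$. So $2\deg f\le e\deg_Xf$. \fp

\begin{st}{Proposition}\label{curve}
Let $C\subset X$ be a smooth connected curve of genus $g$ and degree $\delta$. Then $\rho\le\max(\delta/2-g+1,\,g)$ on the span of $\hat C$.
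\end{st}

\pf Let $e=\max(\delta-2g+2,\,2g)$. Choose an effective divisor $\Delta$ such that $\Lambda=\mathcal O_C(1)\otimes K_C^{-1}(\Delta)$ has degree $e$. Then $\Lambda$ is base-point free and $h^0(\Lambda)>g$. Let $W=H^0(K_C\otimes\Lambda)^*$. The natural map $W\to V$ has image the span of $\hat C$, and sends evaluation functionals into $\hat C$.

Consider the pairs $([\sigma],p)\in|\Lambda|\times W$ such that $p$ annihilates $\sigma\cdot H^0(K_C)$. They form a vector bundle over $|\Lambda|$, which surjects onto $W$ because $h^0(\Lambda)>h^0(K_C)$. So a general $p$ occurs with some $\sigma$ having simple zeros $x_1,\dots,x_e$. It then lies in the span of the functionals $v_i(s)=\operatorname{Res}_{x_i}(s/\sigma)$. These are multiples of evaluations, and they sum to zero by the residue theorem. Apply Lemma \ref{circuit} to their images in $V$, and then Lemma \ref{rho}(a). \fp

\rk{Proof of (\ref{main}a) and (\ref{main}b)}
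The lower bounds are Proposition \ref{det}. The upper bound for curves is Proposition \ref{curve} with $C=X$.

Let $X$ be a surface and let $b=\lfloor d/2\rfloor+1$, so that $h^0(A^b)>h^0(A^{d-b})$ for large $d$. The pairs $([\sigma],p)\in|A^b|\times V$ such that $p$ annihilates $\sigma\cdot H^0(A^{d-b})$ again form a vector bundle which surjects onto $V$. So a general $p$ lies in the span of a smooth connected curve in $|A^b|$. For this curve
$$\delta=\tfrac12d^2A^2+O(d),\qquad g=\tfrac18d^2A^2+O(d).$$
By Proposition \ref{curve}, $\rho\le\frac18d^2A^2+O(d)$ at a general point, and hence everywhere. Finally, $N=\frac12d^2A^2+O(d)$. \fp

\section{Degeneration to a lattice problem}\label{degen}

In high dimension we bound $\tau$ by looking at the point of the unit sphere where a form is largest.

\begin{st}{Lemma}\label{max}
Give $V$ any Hermitian inner product. Let $f$ be a form of degree $D$, and let $p$ maximize $|f|$ on the unit sphere. Then for every $x\in V$,
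$$|\langle p,x\rangle|^2\le\frac{\deg_xf}{D}\,\|x\|^2 .$$
\end{st}

\pf Write $p=p'+p''$, with $p'$ a multiple of $x$ and $p''$ orthogonal to $x$. Put $\alpha=\|p'\|^2$. The polynomial $P(z)=f(zp'+p'')$ has degree at most $j=\deg_xf$, and
$$|P(z)|\le|P(1)|\,(\alpha|z|^2+1-\alpha)^{D/2},$$
with equality at $z=1$. Differentiating along the real axis gives $\operatorname{Re}P'(1)/P(1)=D\alpha$. On the unit circle $|P|\le|P(1)|$, so Bernstein's inequality gives $|P'(1)|\le j|P(1)|$. Hence $\alpha\le j/D$. \fp

We will apply this after degenerating $X$, by means of the following remark.

\begin{st}{Lemma}\label{limit}
Let $g_\eta$, for $\eta\in\C^\times$, be a one-parameter subgroup of ${\rm GL}(V)$. Let $Z,Z'\subset V$, and suppose that every element of $Z'$ has the form $\lim_{\eta\to0}g_\eta z(\eta)$ with $z(\eta)\in Z$. Then for each form $f$ there is a form $f'$ of the same degree with $\deg_{Z'}f'\le\deg_Zf$.
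\end{st}

\pf Write $f\circ g_\eta^{-1}=\eta^a(f'+O(\eta))$ with $f'\ne0$. If $j=\deg_Zf$, the left side is killed by $\partial^{\,j+1}_{g_\eta z(\eta)}$. Divide by $\eta^a$ and let $\eta\to0$. \fp

\rk{Leading exponents}\label{okounkov}
Choose a smooth point of $X$, local coordinates $t_1,\dots,t_n$ there, and a local trivialization of $A$. Let $S=S_d\subset\Z^n$ be the set of lexicographically least exponents in the Taylor series of the nonzero sections of $A^d$. Then $|S|=N+1$. Choose a basis $(s_\alpha)_{\alpha\in S}$, where $s_\alpha$ has leading term $t^\alpha$. It identifies $V$ with $\C^S$, which we regard as a subspace of $\ell^2(\Z^n)$.

The Okounkov body of $A$ is a convex body $\Delta\subset\R^n$ such that $S_d\subset d\Delta$ and $|S_d|\sim\operatorname{vol}(\Delta)\,d^n$ \cite[Theorem A]{lm}. Consequently, for any fixed nonempty finite set $F\subset\Z^n$, the set of differences $S_d-F$ satisfies
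$$|S_d-F|\sim N\qquad\text{as }d\to\infty .$$
This is all that will be used about $X$.

\rk{Chains and blocks}
Write $\Z^n=\Z^k\times\Z^m$. A {\em chain} is a subset of a unit cube $u_0+\{0,1\}^k\subset\Z^k$ which is totally ordered by the coordinatewise order. Suppose that a nonempty subset $I(u)\subset\{1,\dots,m\}$ has been chosen for each $u\in\Z^k$, in any way at all. For $\xi\in\Z^m$ and $p\in\ell^2(\Z^n)$, define the {\em block}
$$p_{u,\xi}=\bigl(p(u,\xi+e_c)\bigr)_{c\in I(u)}\in\C^{I(u)} .$$
For $y\in\C^m$, let $y_I$ denote its restriction to a set $I$ of coordinates.

\begin{st}{Proposition}\label{lattice}
For each form $f$ on $V$ there is a unit vector $p\in\ell^2(\Z^n)$, supported on $S$, such that
$$\sum_{u\in\sigma}\frac{|\langle p_{u,\xi},\,y_{I(u)}\rangle|^2}{\|y_{I(u)}\|^2}\ \le\ \frac{\deg_Xf}{\deg f}$$
for every chain $\sigma$, every $\xi\in\Z^m$ and every $y\in(\C^\times)^m$.
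\end{st}

\pf We apply Lemma \ref{limit} three times. Each time, $g_\eta$ multiplies the coordinate at $\alpha=(u,z)\in S$ by a power of $\eta$, which we call its weight. All vectors below are understood to be restricted to $S$.

First use the weights $\langle\omega,\alpha\rangle$, where $\omega=(B^{n-1},\dots,B,1)$ and $B$ is a large integer. Then $t^\alpha$ is the unique term of least weight in $s_\alpha$. The cone $\hat X_d$ contains all multiples of $(s_\alpha(t))_\alpha$ for small $t$. Substituting $\eta^{\omega_i}t_i$ for $t_i$ and applying $g_\eta^{-1}$, we obtain in the limit the set
$$Z_1=\{(b\,t^\alpha)_\alpha : b\in\C^\times,\ t\in(\C^\times)^n\}.$$

Next use the weights $\varphi(u)=\sum_au_a^2+\sum_{a<a'}(u_a-u_{a'})^2$. Let $\sigma$ be a maximal chain, obtained from $u_0$ by adding $e_{a_1},\dots,e_{a_k}$ in that order. Writing $v=u-u_0$, put
$$\varphi_\sigma(u)=\sum_av_a(v_a-1)+\sum_{i<l}(v_{a_i}-v_{a_l})(v_{a_i}-v_{a_l}-1).$$
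This is nonnegative on $\Z^k$ and vanishes exactly on $\sigma$. The difference $\varphi_\sigma-\varphi$ is an affine function with integer coefficients, so multiplication by $\eta^{\varphi_\sigma-\varphi}$ preserves $Z_1$. Hence the restriction to $\sigma\times\Z^m$ of any element of $Z_1$ is a limit. The points of $\sigma$ are affinely independent. So the set $Z_2$ of these limits consists of all vectors which, for some maximal chain $\sigma$, equal $b_uy^z$ on $\sigma\times\Z^m$ and vanish elsewhere. Here $y\in(\C^\times)^m$, and the $b_u\in\C^\times$ are arbitrary.

Finally use the weights
$$\psi_u(z)=\sum_{c}z_c^2-\sum_{c\in I(u)}z_c+\Bigl(\sum_cz_c-1\Bigr)^2 .$$
This is nonnegative on $\Z^m$ and vanishes exactly at the points $e_c$ with $c\in I(u)$. Its quadratic part is independent of $u$. So for fixed $\xi$, the difference $\psi_u(z-\xi)-\psi_u(z)$ is a linear function of $z$ plus a function of $u$, and multiplication by $\eta$ to this power preserves $Z_2$. Absorbing $y^\xi$ into the $b_u$, we obtain as limits all the vectors $x$ whose coordinate at $(u,\xi+e_c)$ is $b_uy_c$, for $u\in\sigma$ and $c\in I(u)$, and whose other coordinates vanish.

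There is therefore a form $f'$, of the same degree as $f$, with $\deg_xf'\le\deg_Xf$ for all these $x$. This condition is closed in $x$. So we may allow $b_u=0$, and hence arbitrary chains. Let $p$ maximize $|f'|$ on the unit sphere of $\C^S$. Given $\sigma$, $\xi$ and $y$, let $\Gamma$ be the sum in the statement. Choose $b_u$ so that $b_uy_{I(u)}$ is the orthogonal projection of $p_{u,\xi}$ onto the line through $y_{I(u)}$. Then $\langle p,x\rangle=\Gamma$. Also $\|x\|^2\le\Gamma$, since restriction to $S$ can only decrease the norm. Lemma \ref{max} completes the proof. \fp

A typical coordinate of $p$ has squared modulus $1/N$, and a chain has at most $n+1$ elements. So a blind choice of $\sigma$, $\xi$ and $y$ makes the sum about $n/N$. We need to do better by a factor $\log n$, whatever $p$ may be.

\section{A selection lemma}\label{select}

Among $K$ independent complex Gaussians, the largest has squared modulus about $\log K$ times the average. This section obtains the same gain from only $(\log K)^{O(1)}$ random coordinates. The economy matters, because each coordinate of $y$ uses up one dimension of $X$.

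\rk{Parameters}\label{param}
Fix $0<\eps<1/10$. In this section and the next, $n$ is large in terms of $\eps$ alone, and $o(1)$ refers to $n\to\infty$. Put
$$\ell=\log n,\qquad w=\lceil\ell^4\rceil,\qquad R=\lceil\ell^2\rceil,$$
and choose a prime $q$ between $w^3$ and $2w^3$. Let $K=q^s$ be the largest power of $q$ with $KRwq\le n/\ell$. Then $\log K\sim\ell$ and $1\le s\le\ell$.

Let $G=\{1,\dots,w\}\times\F_q$. There are $K$ polynomials of degree less than $s$ over $\F_q$. Their graphs over $\{1,\dots,w\}$ are subsets $I_i\subset G$, which we index by $i\in\Z/K$ in any manner. Each has $w$ elements, any two share fewer than $s$ elements, and each meets at most $wK/q$ of the others.

Let $\gamma\in\C^G$ have independent complex Gaussian coordinates with $\Ex|\gamma_c|^2=1$. Independently declare each coordinate {\em exceptional} with probability $1/w$. Put $y_c=w^2$ if $c$ is exceptional, and $y_c=\gamma_c$ otherwise. Let $\mu$ be the distribution of $y$. It is supported, up to a null set, on $(\C^\times)^G$.

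\begin{st}{Lemma}\label{selection}
Let vectors $p_i\in\C^{I_i}$ be given for $i\in\Z/K$, and let $y$ have distribution $\mu$. There is a random index $\iota$, depending on $y$ and on auxiliary randomness, which is uniformly distributed on $\Z/K$ and satisfies
$$\Ex\,\frac{|\langle p_\iota,y_{I_\iota}\rangle|^2}{\|y_{I_\iota}\|^2}\ \ge\ (1-\eps)^3\,\frac{\log K}{w}\cdot\frac1K\sum_i\|p_i\|^2 .$$
\end{st}

\pf Write $p_i=\|p_i\|\nu_i$, with $\nu_i\in\C^{I_i}$ a unit vector, and put $\la=(1-\eps)\log K\le\ell$. We first define events $\mathcal E_i$, depending only on the coordinates in $I_i$, on which
$$\frac{|\langle\nu_i,y_{I_i}\rangle|^2}{\|y_{I_i}\|^2}\ge(1-\eps)\frac\la w. \eqno(*)$$
Call $i$ {\em flat} if every coordinate of $\nu_i$ has modulus at most $1/\ell$.

If $i$ is flat, let $\mathcal E_i$ be the event that no coordinate in $I_i$ is exceptional, that $|\langle\nu_i,\gamma\rangle|^2\ge\la$, and that the component of $\gamma_{I_i}$ orthogonal to $\nu_i$ has squared norm at most $w+2\sqrt w$. These three conditions are independent. Their probabilities are at least $1/4$, exactly $e^{-\la}$, and at least $3/4$, the last by Chebyshev's inequality. So $\Pb(\mathcal E_i)\ge e^{-\la}/6$. On $\mathcal E_i$ the left side of $(*)$ is at least $\la/(\la+w+2\sqrt w)$, so $(*)$ holds.

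If $i$ is not flat, choose $c$ with $|\nu_i(c)|>1/\ell$. Let $\mathcal E_i$ be the event that $c$ is the only exceptional coordinate in $I_i$, and that the other coordinates in $I_i$ have total squared norm at most $2w$. By Markov's inequality, $\Pb(\mathcal E_i)\ge1/(8w)$. On $\mathcal E_i$ the left side of $(*)$ is at least
$$\frac{(w^2/\ell-\sqrt{2w})^2}{w^4+2w}\ge\frac1{2\ell^2}\ge\frac\la w .$$

Next, these events are nearly pairwise independent on average. For $i\ne j$ let
$$\kappa_{ij}=\frac{\Pb(\mathcal E_i\cap\mathcal E_j)}{\Pb(\mathcal E_i)\,\Pb(\mathcal E_j)}.$$
If $I_i$ and $I_j$ are disjoint, then $\kappa_{ij}=1$. We claim that $\kappa_{ij}\le8w$ always. This is clear unless $i$ and $j$ are both flat. In that case $|\langle\nu_i,\nu_j\rangle|\le s/\ell^2\le1/\ell$. Let $\Theta$ be the squared norm of the projection of $\gamma$ to the plane spanned by $\nu_i$ and $\nu_j$. On $\mathcal E_i\cap\mathcal E_j$,
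$$2\la\le|\langle\nu_i,\gamma\rangle|^2+|\langle\nu_j,\gamma\rangle|^2\le(1+1/\ell)\,\Theta,$$
so $\Theta\ge2\la-2$. Since $\Pb(\Theta\ge x)=(1+x)e^{-x}$, we get $\kappa_{ij}\le72e^2\la\le8w$, as claimed. It follows that
$$\sum_{j\ne i}\kappa_{ij}\le K+8w\cdot wK/q\le K(1+8/w).$$

Let $\theta=e^{-\la}/6$, which is less than $1/(8w)$. Intersect each $\mathcal E_i$ with an independent coin toss, so that its probability becomes exactly $\theta$. This does not change the $\kappa_{ij}$. Let $Y$ be the number of events which occur. If $Y>0$, select one of them uniformly at random. By Jensen's inequality, $i$ is selected with probability
$$\theta\,\Ex(1/Y\mid\mathcal E_i)\ \ge\ \frac{\theta}{\Ex(Y\mid\mathcal E_i)}\ \ge\ \frac{\theta}{1+K\theta(1+8/w)}\ \ge\ \frac{1-\eps}{K},$$
because $K\theta=K^\eps/6\to\infty$. By cancelling the selection with a suitable probability, depending on $i$, we may make this exactly $(1-\eps)/K$ for each $i$. Let $\iota$ be the selected index if there is one, and an independent uniform index otherwise. Then $\iota$ is uniform. For each $i$, the probability that $\iota=i$ and $(*)$ holds is at least $(1-\eps)/K$. The lemma follows. \fp

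The uniformity of $\iota$ is as important as the gain. It prevents the walk below from being drawn into a region where $p$ is small.

\section{A random chain}\label{walk}

\rk{The blocks}
Keep the parameters of (\ref{param}), and put
$$T=\lfloor(1-\eps)KR\rfloor,\qquad m=Twq,\qquad k=n-m,\qquad Q=\lfloor k/KR\rfloor .$$
Both $m$ and $KR$ are at most $n/\ell$, so $QT=(1-\eps-o(1))\,n$.

From the $k$ coordinate directions of $\Z^k$, form $Q$ disjoint {\em batches} of $KR$ directions each. Give each direction $a$ a {\em color} $\chi_a\in\Z/K$, in such a way that each batch has $R$ directions of each color. For $u\in\Z^k$ define
$$\chi(u)=\sum_a\chi_au_a\in\Z/K,\qquad h(u)=\sum_au_a\in\Z/T .$$
Identify $\{1,\dots,m\}$ with $\Z/T\times G$, and put
$$I(u)=\{h(u)\}\times I_{\chi(u)} .$$

\rk{Proof of the upper bound in (\ref{main}c)}
Let $f$ be a form on $V$, and let $p$ be the unit vector given by Proposition \ref{lattice} for these sets $I(u)$. We choose $\sigma$, $\xi$ and $y$ at random, and estimate the expected value of the sum in that proposition.

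Let $F=\{0,1\}^k\times\{e_1,\dots,e_m\}$, and choose $(u_0,\xi)$ uniformly from $S-F$. Independently choose $y=(y^h)_{h\in\Z/T}$, where the $y^h\in\C^G$ are independent with distribution $\mu$.

For each batch we run a walk of at most $T$ steps, in the directions of that batch. It starts at $u_0$ plus the sum of all the directions in the earlier batches. Suppose that it has reached $u$. If all $R$ directions of some color have been used, it stops. Otherwise there are $K$ {\em candidates} $u'=u+e_a$, where $a$ runs over the first unused direction of each color. They all have $h(u')=h(u)+1$, and $\chi(u')$ takes each value once. Apply Lemma \ref{selection} to their blocks $p_{u',\xi}$ and the vector $y^{h(u)+1}$, with fresh auxiliary randomness, and move to the candidate selected.

This vector has not been looked at earlier in the same walk, since the walk has at most $T$ steps. So the lemma applies conditionally on $(u_0,\xi)$ and on the past of that walk. Different walks use the same $y$, but this is harmless, as we will only add their expectations.

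Let $\sigma$ be the set of points reached by the steps of all $Q$ walks. These points are distinct, and they form a chain in $u_0+\{0,1\}^k$.

Consider one walk. The color of each step is uniform, conditionally on $(u_0,\xi)$ and the past. So the sequence of colors is independent of $(u_0,\xi)$, and is distributed like a sequence of independent uniform colors until it stops. The expected number of times that a given color appears in $T$ such trials is at most $(1-\eps)R$. By the Chernoff bound, the walk stops early with probability at most $Ke^{-\eps^2R/2}=o(1)$.

Now fix a step, and condition on a sequence of earlier colors for which the walk has not stopped. Each candidate is then $u_0+b$ for a fixed $b\in\{0,1\}^k$, and $(u_0,\xi)$ is still uniform on $S-F$. The block $p_{u_0+b,\xi}$ vanishes unless $(u_0,\xi)\in S-F$. Hence
$$\Ex\,\|p_{u_0+b,\xi}\|^2=\frac1{|S-F|}\sum_{u\in\Z^k}\,\sum_{c\in I(u)}\,\sum_{\xi\in\Z^m}|p(u,\xi+e_c)|^2=\frac{w}{|S-F|}.$$
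By Lemma \ref{selection}, the point reached at this step contributes at least $(1-\eps)^3\log K/|S-F|$ to the conditional expectation of the sum. Adding over all the steps of all the walks gives
$$\frac{\deg_Xf}{\deg f}\ \ge\ (1-o(1))\,QT\,\frac{(1-\eps)^3\log K}{|S-F|}\ \ge\ (1-\eps)^5\,\frac{n\log n}{|S-F|}$$
when $n$ is large in terms of $\eps$. This holds for every $f$ and every large $d$. The set $F$ does not depend on $d$, so $|S-F|\sim N$ as $d\to\infty$, by (\ref{okounkov}). Thus
$$\limsup_{d\to\infty}\frac{\tau(X_d)}{N}\le\frac{(1-\eps)^{-5}}{n\log n}.$$
As $\eps$ is arbitrary, the Main Theorem is proved. \fp

\section{Appendix: moment maps and bounded sections}\label{moment}

Lemma \ref{max} can be read symplectically. For a unit vector $x$, the function $p\mapsto|\langle p,x\rangle|^2$ is the moment map of the circle action on $\Pj V$ which rotates the line through $x$. The lemma says that a form which is highly singular along $X$ peaks at a point where all these moment maps, for $[x]\in X$, are small at once. The degenerations of \S\ref{degen} serve to find a Hermitian metric for which there is no such point.

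Read in the other direction, the lemma turns the algebraic lower bound into an analytic statement which holds for every metric.

\begin{st}{Proposition}
Give $H^0(A^d)$ any Hermitian inner product, with orthonormal basis $s_0,\dots,s_N$. There is a section $s$ of norm $1$ such that, at every point of $X$,
$$|s|^2\le\frac1{\tau(X_d)}\sum_i|s_i|^2 .$$
\end{st}

\pf Take forms $f$ with $\deg f/\deg_Xf\to\tau(X_d)$, and let $p$ be a limit of points where they are largest on the unit sphere. By Lemma \ref{max}, $|\langle p,x\rangle|^2\le\|x\|^2/\tau(X_d)$ for all $x\in\hat X_d$. Let $s$ be the linear form dual to $p$. \fp

For example, take $X=\Pj^n$, with the $L^2$ inner product of the invariant probability measure on the unit sphere of $\C^{n+1}$. Then $\sum|s_i|^2=N+1$ on the sphere. So for $n\ge n_0(\eps)$ and all large $d$ there is a form $s$ of degree $d$ with
$$\sup|s|^2\le(1+\eps)\,n\log n\ \|s\|_{L^2}^2 .$$
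Ryll and Wojtaszczyk \cite{rw} obtained such forms in every degree, with a constant exponential in $n$ in place of $n\log n$. Their bound stands to this one much as the determinants of Proposition \ref{det} stand to the Main Theorem.

\end{document}
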